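\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{Singlets and susceptibility of the checkerboard antiferromagnet
from random rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lieb and Schupp on the quantum
Heisenberg antiferromagnet on the pyrochlore checkerboard: positive
matrices span the ground space and, with periodic boundary conditions, all
ground states are singlets, no tetrahedron is magnetized, and the
susceptibility is at most $1/8$ at every temperature. All parts come from
one formula, which writes the Gibbs operator as an average of spin
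rotations and turns the magnetic field into a phase. Beyond elementary
properties of spin operators, the proof needs only Taylor's formula and the
singular value decomposition.
\end{abstract}

\maketitle

Antiferromagnets built from corner-sharing tetrahedra are a standard
example of geometric frustration. Their classical ground states are highly
degenerate~\cite{PWA,MC}, and their quantum ground states lie outside the
reach of the Lieb--Mattis theorem~\cite{LM}, which needs a bipartite
lattice. For the planar member of this family, the pyrochlore checkerboard,
Lieb and Schupp~\cite{LS} were nevertheless able to determine the spin of
the ground states and to bound the susceptibility. Their method is
developed further in~\cite{LS2,S,W}.

That proof rests on three separate tools. Positivity comes from a
variational argument that replaces a coefficient matrix by its absolute
value~\cite{L}. The bound in a general field comes from the trace
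inequality of Kennedy, Lieb and Shastry~\cite{KLS} at zero temperature, and
from a lemma of Dyson, Lieb and Simon~\cite{DLS} at positive temperature.
The last two tools compare a field with its two reflections, so an extremal
argument over repeated reflections is then needed to remove the field.
Current treatments of such bounds also proceed by
reflections~\cite{BU,CWNSK}.

In this letter we replace these tools by the single identity~(\ref{key})
below. Factorized over the two halves of the lattice, it gives positivity,
the singlets and the ice rule. Factorized over the columns, it removes the
field from all tetrahedra in one step. No reflection is iterated, no
extremal field is chosen, and zero temperature needs no argument of its own.

The ingredients have a history, and our contribution is to combine them.
The identity is a discrete Hubbard--Stratonovich transformation
(compare~\cite{Hi}). Its Gaussian form, with the field as a phase, underlies
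the lemma of~\cite{DLS}, and was applied to a single frustrated cluster
in~\cite{HC}. Positivity-preserving semigroups are a known alternative to
the argument of~\cite{L}; see~\cite{Mi}. A transfer matrix bound is how
Fr\"ohlich, Simon and Spencer~\cite{FSS} treated classical spins, and
spatial transfer operators for quantum antiferromagnets figure in recent
work related to the Haldane gap~\cite{T,G}. From~\cite{LS} we keep the
coefficient matrices, the overlap with the unit matrix, and the short steps
from energy inequalities to magnetization and susceptibility. Everything we
use from these sources is proved below.

The checkerboard is a rectangle of sites $(j,k)$ with an even number $\ell$
of columns. Each direction is either free or periodic with even period, and
every site carries a spin $\bs=(s^1,s^2,s^3)$ of the same, arbitrary,
magnitude. A \emph{box} is a unit square whose lower left corner $(j,k)$
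has $j+k$ even; any two of its sites form a bond (figure~\ref{fig}). A box
that sticks out over a free edge keeps the sites inside the rectangle. Thus
every bond belongs to one box and every site to two. If $\bS_x$ is the
total spin of box $x$, the Heisenberg hamiltonian (up to a constant) and
the total spin are
\begin{equation}
H=\frac12\sum_x \bS_x^2,\qquad \bS_{\rm tot}=\frac12\sum_x\bS_x .
\label{H}
\end{equation}

\begin{figure}
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(52,39)
\multiput(8,6)(9,0){5}{\line(0,1){27}}
\multiput(8,6)(0,9){4}{\line(1,0){36}}
\multiput(8,6)(18,0){2}{\line(1,1){9}}
\multiput(8,15)(18,0){2}{\line(1,-1){9}}
\multiput(17,15)(18,0){2}{\line(1,1){9}}
\multiput(17,24)(18,0){2}{\line(1,-1){9}}
\multiput(8,24)(18,0){2}{\line(1,1){9}}
\multiput(8,33)(18,0){2}{\line(1,-1){9}}
\put(12.5,2.5){\makebox(0,0){$\omega_0$}}
\put(21.5,2.5){\makebox(0,0){$\omega_1$}}
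\put(30.5,2.5){\makebox(0,0){$\omega_2$}}
\put(39.5,2.5){\makebox(0,0){$\omega_3$}}
\put(17,35){\makebox(0,0)[b]{$T$}}
\put(26,35){\makebox(0,0)[b]{$T^\dagger$}}
\put(35,35){\makebox(0,0)[b]{$T$}}
\put(44,35){\makebox(0,0)[b]{$T^\dagger$}}
\end{picture}
\caption{Part of the checkerboard. The crossed squares are the boxes. In
the proof of (iii), each vertical strip of boxes carries random variables
$\omega_j$, and each column of sites contributes a matrix $T$ or
$T^\dagger$.}
\label{fig}
\end{figure}

The vertical line through the middle divides the lattice into two mirror
images. (With horizontal periodicity the cut consists of two opposite
lines.) Identifying mirror sites, we have
\begin{equation}
H=h\ot1+1\ot h+\frac12\sum_y\bS_y^2,
\label{mirror}
\end{equation}
where $y$ runs over the boxes that are cut, $\bS_y=\bt_y\ot1+1\ot\bt_y$,
and $\bt_y$ is the total spin of the left half of box $y$. As
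in~\cite{LS}, we allow $h$ to be \emph{any} Hermitian operator on the left
spins that is rotation invariant and real in the product basis
$\{\psi_\alpha\}$ of $s^3$ eigenstates. (The operator $H_L$ of~\cite{LS} is
$h+\frac12\sum_y\bt_y^2$.) Let $R$ rotate every spin by $\pi$ about the
2-axis. The \emph{coefficient matrix} $c$ of a state is defined by
\begin{equation}
\psi=\sum_{\alpha,\gamma}c_{\alpha\gamma}\,\psi_\alpha\ot R\psi_\gamma .
\label{c}
\end{equation}
We identify a state with its matrix, so that the inner product is
$\tr c^\dagger c'$, and call it \emph{positive} if $c$ is positive
semidefinite. The theorem of Lieb and Schupp has three parts.

(i) \emph{The ground space of any hamiltonian~(\ref{mirror}) has a basis of
positive states and contains a positive singlet. The projection onto total
spin zero preserves positivity.}

(ii) \emph{Every ground state of~(\ref{mirror}) obeys the ice rule
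$\langle\bS_y\rangle=0$ for every cut box, and the local susceptibility of
such a box is at most $1/4$ at every temperature. If the checkerboard is
periodic in at least one direction, this applies to every box, and all
ground states are singlets.}

(iii) \emph{On the doubly periodic checkerboard, let $Z_b$ and $E_b$ be the
partition function and ground state energy of
$\frac12\sum_x(\bS_x-\bb_x)^2$, with arbitrary $\bb_x\in\mathbb R^3$. Then
$Z_b\le Z_0$ and $E_b\ge E_0$. At every temperature, including zero, the
zero-field magnetization vanishes and the susceptibility per site is at
most $1/8$.}

We begin with the identity. For any family of boxes and any Hermitian $K$,
put
\[
H_b=K+\frac12\sum_x(\bS_x-\bb_x)^2 .
\]
Fix $\beta>0$ and let $\ve=\beta/n$. For each box $x$ in the family and each
$\tau=1,\dots,n$, choose a vector $\bxi_{x\tau}$ whose three components are
$\pm\sqrt\ve$, all signs being independent and fair. Write $\Av$ for the
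average over these finitely many signs, and
$\phi=\sum_{x,\tau}\bxi_{x\tau}\cdot\bb_x$. Then
\begin{equation}
e^{-\beta H_b}=\lim_{n\to\infty}\Av\Big[e^{-i\phi}\prod_{\tau=1}^n
e^{-\ve K+i\sum_x\bxi_{x\tau}\cdot\bS_x}\Big].
\label{key}
\end{equation}
Indeed, $Y_\tau=i\sum_x\bxi_{x\tau}\cdot(\bS_x-\bb_x)$ is of order
$\sqrt\ve$, with $\Av Y_\tau=0$ and
$\Av Y_\tau^2=-\ve\sum_x(\bS_x-\bb_x)^2$. Taylor's formula gives
\[
\Av e^{-\ve K+Y_\tau}=1-\ve H_b+O(\ve^{3/2}).
\]
By independence, the average in~(\ref{key}) is the $n$th power of this
matrix, which is $e^{-\beta H_b}+O(n^{-1/2})$.

The operators in~(\ref{key}) are invariant under time reversal. Call an
operator $A$ on a collection of spins \emph{even} if $R^{-1}AR=\bar A$,
where the bar is complex conjugation in the $s^3$ basis. Real linear
combinations, products and exponentials of even operators are even. Each
$is^a$ is even, because $R$ reverses the real matrices $s^1,s^3$ and fixes
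the imaginary matrix $s^2$. So is $h$, which is real and commutes with $R$.
An even operator has a real trace, since it is similar to its conjugate. If
$A$ is an even operator on half of the system, then $AR=R\bar A$
and~(\ref{c}) show that
\begin{equation}
A\ot A\quad\mbox{acts as}\quad c\mapsto AcA^\dagger .
\label{conj}
\end{equation}

To prove (i), apply~(\ref{key}) to the cut boxes, with $K=h\ot1+1\ot h$.
Each exponent is the sum of a left operator and its copy on the right, so
\begin{equation}
e^{-\beta H_b}=\lim_{n\to\infty}\Av\big[e^{-i\phi}\,U\ot U\big],
\label{halves}
\end{equation}
where $U=\prod_\tau\exp(-\ve h+i\sum_y\bxi_{y\tau}\cdot\bt_y)$ is even. At
zero field the phase is absent, and~(\ref{conj}) shows that $e^{-\beta H}$
preserves positivity. The same is then true of the projection
$P=\lim_{\beta\to\infty}e^{-\beta(H-E_0)}$ onto the ground space. Positive
matrices span all matrices, so their images under $P$ include a basis of
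positive ground states.

A global spin rotation has the form $G\ot G$, with $G$ even and unitary.
By~(\ref{conj}) it preserves positivity, and so does the average over all
rotations, which is the projection onto spin zero. Also by~(\ref{conj}),
every rotation fixes the unit matrix $I$. Since $P$ commutes with
rotations, $P(I)$ is a positive singlet in the ground space. It is not
zero, because its inner product with a positive ground state $c$ is
$\tr c>0$. This proves (i).

For (ii), take the trace of~(\ref{halves}). Since $\tr U$ is real, dropping
the phase can only increase the result:
\begin{equation}
\tr e^{-\beta H_b}=\lim_{n\to\infty}\Av\big[e^{-i\phi}(\tr U)^2\big]
\le\tr e^{-\beta H}.
\label{line}
\end{equation}
Letting $\beta\to\infty$ gives $H_b\ge E_0$. Take any normalized ground
state of $H$ and any cut box $y$. Choose $\bb_y=\langle\bS_y\rangle$, with
no field on the other boxes. Then
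\[
E_0\le\langle H_b\rangle=E_0-\tfrac12|\langle\bS_y\rangle|^2 ,
\]
which is the ice rule. If the checkerboard has a periodic direction, we may
take it to be horizontal. The midline of every vertical strip is then a
mirror line, so the cut can be placed through any box. By~(\ref{H}),
$\langle S^3_{\rm tot}\rangle=0$ in every ground state. A ground multiplet
of spin $S$ contains a state with $S^3_{\rm tot}=S$, and therefore $S=0$.

Next let $f(b)$ be the free energy of $H-bS^3_y$; at zero temperature, free
energy means ground state energy. Inequality~(\ref{line}) reads
$f(b)+\frac12b^2\ge f(0)$. The left side is thus smallest at $b=0$, and the
susceptibility per spin of a four-site box satisfies
\begin{equation}
\chi_{\rm loc}=-\tfrac14f''(0)\le\tfrac14 .
\end{equation}
This proves (ii). As in~\cite{LS}, a zero-temperature susceptibility
presupposes that the derivative defining it exists. The inequalities for
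the energies need no such proviso.

For (iii), apply~(\ref{key}) to all boxes, with $K=0$. The product over
$\tau$ now rotates each spin separately, so its trace factorizes over the
columns of sites. Let strip $j$ consist of the boxes between columns $j$
and $j+1$, and let $\omega_j$ be the list of their vectors $\bxi_{x\tau}$,
labelled by the row $k$ and by $\tau$. Each $\omega_j$ takes the same
finite number $N$ of values. Every column lies between an even and an odd
strip. Its vertical bond $(k,k+1)$ belongs to a box of the even strip if
$k$ is even, and to a box of the odd strip if $k$ is odd. Hence all columns
contribute the same function
\begin{equation}
T(\omega,\omega')=\tr\prod_{\tau=1}^n
e^{i\sum_k\bxi_{k\tau}\cdot(\bs_k+\bs_{k+1})}
\end{equation}
of the lists $\omega=(\bxi_{k\tau})_{k\ \rm even}$ and
$\omega'=(\bxi_{k\tau})_{k\ \rm odd}$ of the adjacent even and odd strips.
The entries of the $N\times N$ matrix $T$ are traces of even operators, so
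they are real. Going from left to right, we therefore meet $T$ and its
transpose $T^\dagger$ in turn. The phase $e^{-i\phi}$ is a product of one
phase for each strip. Regard the $j$th of these, a function of $\omega_j$,
as a diagonal unitary matrix $D_j$. Summing over
$\omega_0,\dots,\omega_{\ell-1}$ gives
$Z_b=\lim_{n\to\infty}N^{-\ell}z_b$, where
\begin{equation}
z_b=\tr\big(D_0TD_1T^\dagger\cdots D_{\ell-2}TD_{\ell-1}T^\dagger\big).
\label{transfer}
\end{equation}
The field occurs only in the $D_j$, which equal $1$ at zero field.

Inserting unitaries cannot increase the modulus of this trace. This is a
case of H\"older's inequality for matrices, and a device familiar from von
Neumann's trace inequality~\cite{Gr} proves it in a few lines. Write
$T=V\Sigma W$, with $V,W$ unitary and $\Sigma$ diagonal with entries
$\sigma_1\ge\dots\ge\sigma_N\ge\sigma_{N+1}:=0$. Then
\[
z_b=\tr\big(Q_0\Sigma\,Q_1\Sigma\cdots Q_{\ell-1}\Sigma\big),
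\]
where $Q_j=V^\dagger D_jV$ for even $j$ and $Q_j=WD_jW^\dagger$ for odd
$j$. Substitute $\Sigma=\sum_{r=1}^N(\sigma_r-\sigma_{r+1})\Pi_r$, where
$\Pi_r$ projects onto the first $r$ coordinates. This expands $z_b$, with
nonnegative coefficients independent of the field, into traces that satisfy
\begin{equation}
\big|\tr\big(Q_0\Pi_{r_0}\cdots Q_{\ell-1}\Pi_{r_{\ell-1}}\big)\big|
\le\min_j r_j ,
\label{rank}
\end{equation}
because the product has norm at most $1$ and rank at most $\min_jr_j$. At
zero field every $Q_j$ is $1$, and the trace in~(\ref{rank}) equals
$\min_jr_j$. Hence $|z_b|\le z_0$. Letting $n\to\infty$, and then
$\beta\to\infty$, we obtain
\begin{equation}
Z_b\le Z_0,\qquad E_b\ge E_0 .
\label{gd}
\end{equation}

A torus with $\Lambda$ sites has $\Lambda/2$ boxes. By~(\ref{H}), the
choice $\bb_x=(0,0,B/2)$ gives $H_b=H-BS^3_{\rm tot}+\Lambda B^2/16$. The
free energy $F(B)$ of $H-BS^3_{\rm tot}$ therefore obeys
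\begin{equation}
F(B)+\frac{\Lambda}{16}B^2\ge F(0)
\end{equation}
for all $B$ and at every temperature, including zero. The left side is
smallest at $B=0$, so the magnetization and susceptibility per site satisfy
\begin{equation}
M=-\frac{F'(0)}{\Lambda}=0,\qquad
\chi=-\frac{F''(0)}{\Lambda}\le\frac18 .
\end{equation}
This completes the proof.

The other lattices mentioned in~\cite{LS} need no new argument. Positivity
and the ice rule used only the form~(\ref{mirror}). As in~\cite{LS}, the
ice rule forces all ground states to be singlets whenever $\bS_{\rm tot}$
is a linear combination of the box spins to which it applies. The proof
of~(\ref{gd}) works for any ring of an even number of identical layers,
provided that each box is a set of sites in one layer together with its
copy in the next, and that the family of these sets depends only on the
parity of the layer. A rectangular $T$ is padded with zeros, and the
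diagonals of the $D_j$ with ones. A real, rotation invariant interaction
within the layers, the same in each, goes into $K$. This covers cylinders,
the square lattice with all diagonals and doubled horizontal or vertical
bonds, and the cubic checkerboards. The three-dimensional pyrochlore
lattice does not have this structure, and, like~\cite{LS}, we make no claim
about it.

\end{document}
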